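\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Pure Equilibrium in Electoral College Contests:\\ A Sharp Weight Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two candidates divide fixed budgets among states to maximize the probability of winning a weighted vote. Each state is a possibly biased Tullock contest with exponent \(r\). We prove that all such games with integer vote weights at most \(W\) have a pure equilibrium if and only if \(r\leq1/W\). Equilibrium is then unique, even among mixed strategies, whatever the number of states, the quota, the biases, and the budgets. For \(1/2<r\leq1\), only rules equivalent to unweighted voting guarantee a pure equilibrium. Lake's classical allocation, proportional to Banzhaf power, can fail with eight unbiased states and equal budgets. In large competitive colleges with bounded, aperiodic weights, a unique pure equilibrium exists for every \(r\leq1\).
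\end{abstract}

\section{Introduction}\label{S1}

A presidential campaign is fought state by state, and the states carry unequal numbers of votes. Lobbying in a council of ministers and proxy fights among shareholders have the same structure. The standard advice is to spend in proportion to how close a state is and how likely it is to decide the outcome. That advice comes from first-order conditions, which may miss the gain from giving up one large state for a bundle of small ones. Two questions follow. \emph{When is the first-order allocation an equilibrium? Does the answer depend on the number of states, or only on their weights?}

We consider two candidates with fixed, possibly unequal budgets and \(J\) states with integer vote weights at most \(W\). If the candidates spend \(x_j\) and \(y_j\) in state \(j\), the first carries it with probability \(a_jx_j^r/(a_jx_j^r+y_j^r)\). The bias \(a_j>0\) records partisan leaning, and the exponent \(r>0\) records how strongly spending matters. The first candidate wins if her votes reach a quota. The case of equal budgets, no bias, and \(r=1\) is the Electoral College game of \citet{lake}.

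The first-order conditions have exactly one solution, so the difficulty is global optimality. \Citet*[hereafter KLZ]{klz} recently established it for unweighted simple majority and \(r\leq1\). Weights change the problem. With equal weights, one state can always replace another. With unequal weights, replacing a state may require several victories at once, and this complementarity creates increasing returns. A general result must control all such substitutions, under arbitrary biases and for arbitrarily many states.

Our first main result gives the exact threshold (Theorem~\ref{thm:main}). If \(r\leq1/W\), every contest with weights at most \(W\) has a unique equilibrium, and it is pure. If \(r>1/W\), a simple-majority contest with \(W+2\) states and equal budgets has no pure equilibrium. The threshold does not deteriorate as states are added.

Our second main result shows that the unweighted case is exceptional (Theorem~\ref{thm:counting}). For \(1/2<r\leq1\), a weighted voting rule admits a pure equilibrium at all biases and budgets if and only if it merely counts states. Nonexistence also arises without bias: an eight-state instance of Lake's game has no pure equilibrium (Example~\ref{ex:lake}).

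Our third main result restores existence and uniqueness for all \(r\leq1\) in large competitive colleges (Theorem~\ref{thm:large}). It requires bounded weights, state probabilities bounded away from zero and one, and no common divisor among the frequent weights. The equilibrium is exact. Table~\ref{tab} summarizes the first two results.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Exponent & Rules with a pure equilibrium at all biases and budgets\\
\hline
\(r\leq1/W\) & All rules with weights at most \(W\)\\
\(r>1/W\) & Not all rules with weights at most \(W\)\\
\(1/2<r\leq1\) & Exactly the counting rules\\
\(r>1\) & None\\
\hline
\end{tabular}
\caption{Existence guarantees with at least two relevant states.}\label{tab}
\end{table}

\medskip
\noindent\textbf{Related literature.} \Citet{friedman} and \citet{bramsdavis} study allocation across weighted markets or states with additive objectives. \Citet{lake} takes the probability of winning as the objective and obtains spending proportional to the index of \citet{banzhaf}. \Citet{duffy} extend this analysis to unequal budgets. \Citet{snyder} studies majority-seeking parties in biased districts with one seat each. \Citet{stromberg} characterizes interior equilibrium in the Electoral College through a normal approximation. In a related model, \citet{morales} encounter nonexistence of pure equilibrium and compute mixed strategies numerically.

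The closest existence theorem is that of KLZ. Their team managers play, in reduced form, our game under unweighted simple majority. KLZ derive the allocation formula used below and verify it by proving log-concavity of the winning probability. Section~\ref{S5:relation} compares the results. With identical battlefields and linear costs in place of budgets, \citet{fkl} obtain the sharp purity bound \(r\leq1/\lceil J/2\rceil\). Our passage from strict best responses to uniqueness among mixed strategies is the interchangeability argument used by \citet{kuanglu}; see also \citet{kp}.

The proof of the threshold combines three older techniques. Conditioning two independent samples on where they disagree is called folding by \citet{vdbg}, and \citet{gandolfi} iterates it to prove correlation inequalities. Our counting step adapts the pigeonhole argument behind the bound of \citet{lambert} on minimal solutions of a linear Diophantine equation. Our eigenvalue estimate compares two rows of a matrix, as in \citet{dobrushin}. Deriving concavity in fractional powers from bounds on conditional probabilities is also the approach of \citet{aasv}.

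\medskip
\noindent\textbf{Roadmap.} Section~\ref{S2} sets up the game and derives the first-order allocation. Section~\ref{S3} bounds the curvature of the winning probability. Section~\ref{S4} establishes the threshold and gives examples. Section~\ref{S5} treats larger exponents, and Section~\ref{S6} gives extensions. The longer proofs are in the appendices.

\section{Model and the First-Order Allocation}\label{S2}

\subsection{Votes, Budgets, and Biases}

There are \(J\geq2\) states, indexed by \(\J=\{1,\ldots,J\}\), with weights \(w_j\in\{1,\ldots,W\}\). For a vector \(v\) and a coalition \(S\subseteq\J\), write \(v(S)=\sum_{j\in S}v_j\). Given a quota \(K\in\{1,\ldots,w(\J)\}\), a coalition is \emph{winning} if \(w(S)\geq K\). It is \emph{blocking} if its complement is not winning, that is, if \(w(S)\geq w(\J)-K+1\). Candidate \(A\) is elected if her states form a winning coalition. Otherwise \(B\)'s states form a blocking coalition, and \(B\) is elected. \emph{Simple majority} is the case \(w(\J)=2K-1\).

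We assume that every state belongs to some minimal winning coalition. Any other state never affects the outcome and can be deleted.

The candidates simultaneously choose \(x,y\in\mathbb R_{\geq0}^J\) with \(x(\J)=R_A>0\) and \(y(\J)=R_B>0\). Given these choices, states are decided independently, and \(A\) carries state \(j\) with probability
\[
p_j=\frac{a_jx_j^r}{a_jx_j^r+y_j^r},\qquad a_j>0,\quad r>0.
\]
We set \(p_j=1/2\) if \(x_j=y_j=0\). Each candidate maximizes her probability of election. A mixed strategy is a probability distribution over allocations, and equilibrium means Nash equilibrium.

Exchanging the candidates gives a contest with the same weights, quota \(w(\J)-K+1\), and biases \(1/a_j\). Statements proved for \(A\) at every quota therefore also hold for \(B\).

\subsection{Pivotality and Verification}

Let \(X_j\in\{0,1\}\) indicate that \(A\) carries state \(j\). State \(j\) is \emph{pivotal} on the event
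\[
C_j=\Bigl\{K-w_j\leq\sum_{l\neq j}w_lX_l\leq K-1\Bigr\},\qquad \beta_j=\Pr(C_j).
\]
For \(p\in(0,1)^J\), let \(\theta_j=\log[p_j/(1-p_j)]\) and \(\Phi(\theta)=\Pr(w\cdot X\geq K)\). Write \(m\) for the gradient of \(\Phi\) and \(H\) for its Hessian. Then
\[
m_j=p_j(1-p_j)\beta_j>0.
\]

Fix a positive rival allocation, and let \(g(t)\) be \(A\)'s payoff at a positive allocation \(x+th\). With \(v_j=h_j/(x_j+th_j)\), the chain rule gives
\begin{equation}\label{eq:derivatives}
g'(t)=r\,m\cdot v,\qquad
g''(t)=r^2\,v^\top Hv-r\sum_jm_jv_j^2.
\end{equation}

\begin{definition}[First-order allocation]
Let \(\theta_j^*=\log a_j+r\log(R_A/R_B)\), with associated probabilities \(p^*\), gradient \(m^*\), and Hessian \(H^*\). The \emph{first-order allocation} is
\begin{equation}\label{eq:candidate}
x_j^*=R_A\frac{m_j^*}{m^*(\J)},\qquad y_j^*=R_B\frac{m_j^*}{m^*(\J)}.
\end{equation}
\end{definition}

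With equal budgets and \(a_j=1\), every \(p_j^*\) equals \(1/2\). Then \(\beta_j\) is the Banzhaf index, and \eqref{eq:candidate} is Lake's allocation.

\begin{proposition}[Reduction to one profile]\label{prop:reduction}
Let \(r>0\).
\begin{enumerate}[(i)]
\item No pure profile other than \((x^*,y^*)\) is an equilibrium.
\item If \((x^*,y^*)\) is an equilibrium, then \(r\,v^\top H^*v\leq\sum_jm_j^*v_j^2\) whenever \(m^*\cdot v=0\).
\item If \(x^*\) and \(y^*\) are unique best responses to each other, there is no other equilibrium, pure or mixed.
\end{enumerate}
\end{proposition}

Part~(i) follows the argument of KLZ. The candidates share the same pivotal events, so their first-order conditions force the same spending ratio in every state. Appendix~\ref{app:S2} gives the details.

\section{Pivotal Profiles and Curvature}\label{S3}

By \eqref{eq:derivatives}, we need to compare \(v^\top Hv\) with \(\sum_jm_jv_j^2\). We first show that the expected electoral map changes little when we change which state is pivotal. We then turn this into a curvature bound. Throughout the section, \(p\in(0,1)^J\) is arbitrary.

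\subsection{Rigid Exchanges}

The difference between two electoral maps is a vector \(z\in\{-1,0,1\}^J\), which we call an \emph{exchange}. Its \emph{support} is \(\{j:z_j\neq0\}\).

\begin{definition}[Rigid exchange]
For an integer \(c\), an exchange \(z\) is \emph{\(c\)-rigid} if \(|w\cdot z'-c|>|w\cdot z-c|\) for every other exchange \(z'\) with the same support.
\end{definition}

The zero exchange is \(c\)-rigid for every \(c\). For \(D\subseteq\J\) and \(h\in\mathbb R\), let \(\mathcal S(D,c,h)\) be the set of exchanges with support exactly \(D\) and \(|w\cdot z-c|\leq h\).

\begin{lemma}[Folding]\label{lem:fold}
If \(\mathcal S(D,c,h)\) is nonempty, the average of its elements is a convex combination of \(c\)-rigid exchanges with supports contained in \(D\).
\end{lemma}

\begin{lemma}[Rigid exchanges are short]\label{lem:short}
A \(c\)-rigid exchange has at most \(\max\{W-1,c\}\) positive entries and at most \(\max\{W-1,-c\}\) negative entries.
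\end{lemma}

For the first lemma, we average two distinct elements of \(\mathcal S(D,c,h)\). This cancels the entries on which they disagree and leaves a smaller problem with the same center \(c\). For the second, a long exchange contains a block of states whose signs can be reversed without moving its weight farther from \(c\).

\subsection{The Curvature Bound}

Define the \emph{pivotal profile} of state \(j\) by
\[
\rho^j=\E[X\mid C_j,\ X_j=1]\in[0,1]^J.
\]
It is the expected map given that \(A\) wins and would lose without \(j\).

\begin{proposition}[Comparison of pivotal profiles]\label{prop:profiles}
For any states \(i\neq k\), the vector \(\rho^i-\rho^k\) is a convex combination of exchanges with at most \(W\) positive entries and at most \(W\) negative entries.
\end{proposition}

Two independently drawn maps may differ in a large fraction of the states. The proposition says that, on average, all but \(W\) gains and \(W\) losses cancel. Appendix~\ref{app:S3} proves it together with the two lemmas.

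\begin{proposition}[Curvature bound]\label{prop:curvature}
If \(v\neq0\) and \(m\cdot v=0\), then
\[
v^\top Hv<W\sum_jm_jv_j^2.
\]
\end{proposition}

\begin{proof}
For \(l\neq j\), we have \(\partial\beta_j/\partial\theta_l=\E[\mathbf 1_{C_j}(X_l-p_l)]\), so \(H_{jl}=m_j(\rho^j_l-p_l)\). Also \(H_{jj}=m_j(1-2p_j)\) and \(\rho_j^j=1\). Hence
\begin{equation}\label{eq:hessian}
(Hv)_j=m_j\bigl(\rho^j\cdot v-p\cdot v-p_jv_j\bigr).
\end{equation}
Let \(v\) maximize \(v^\top Hv\) subject to \(m\cdot v=0\) and \(\sum_jm_jv_j^2=1\), and let \(\lambda\) be the maximum. The Lagrange condition is \((Hv)_j=\lambda m_jv_j+\kappa m_j\) for some \(\kappa\). By \eqref{eq:hessian},
\[
(\lambda+p_j)v_j=\rho^j\cdot v-p\cdot v-\kappa\qquad\text{for every }j.
\]
Let \(v_i\) be the largest entry of \(v\) and \(v_k\) the smallest. Since \(m\) is positive and \(m\cdot v=0\), we have \(v_i>0>v_k\). Subtracting the equations for \(i\) and \(k\) and applying Proposition~\ref{prop:profiles} gives
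\[
\lambda(v_i-v_k)+p_iv_i-p_kv_k=(\rho^i-\rho^k)\cdot v\leq W(v_i-v_k).
\]
Because \(p_iv_i-p_kv_k>0\), it follows that \(\lambda<W\).
\end{proof}

\begin{corollary}[Single-peaked payoffs]\label{cor:peak}
Let \(r\leq1/W\), and fix a positive rival allocation. Along any nonconstant segment in \((0,\infty)^J\), a candidate's payoff increases strictly before any stationary point and decreases strictly after it. In particular, the payoff is quasi-concave on \((0,\infty)^J\).
\end{corollary}

\begin{proof}
By \eqref{eq:derivatives} and Proposition~\ref{prop:curvature}, \(g'(t)=0\) implies \(g''(t)<0\). Thus \(g'\) is negative just after a stationary point. At its next zero we would have \(g''\geq0\), so there is no next zero. The argument to the left is symmetric. If there is no stationary point, \(g\) is monotone.
\end{proof}

\section{Existence and Uniqueness across Vote Weights}\label{S4}

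\subsection{The Weight Threshold}

\begin{theorem}[Sharp threshold]\label{thm:main}
Fix an integer \(W\geq1\) and an exponent \(r>0\).
\begin{enumerate}[(i)]
\item If \(r\leq1/W\), every contest with weights at most \(W\) has exactly one equilibrium, pure or mixed. It is the pure profile \eqref{eq:candidate}.
\item If \(r>1/W\), some simple-majority contest with weights at most \(W\), \(W+2\) states, and equal budgets has no pure equilibrium.
\end{enumerate}
\end{theorem}

\paragraph{Proof of part~(i).}
Take a feasible \(x\neq x^*\), put \(h=x-x^*\), and let \(g(t)\) be the payoff of \(x^*+th\) against \(y^*\). Since \(m_j^*/x_j^*\) does not depend on \(j\) and \(h(\J)=0\), equation~\eqref{eq:derivatives} gives \(g'(0)=0\). By Corollary~\ref{cor:peak}, \(g\) decreases strictly on \([0,1)\). It is continuous at \(t=1\) because \(y^*\) is positive. Hence \(g(1)<g(0)\), and \(x^*\) is the unique best response to \(y^*\). The same argument applies to \(B\), and Proposition~\ref{prop:reduction}(iii) gives uniqueness.\qed

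\subsection{Sharpness and Examples}

Call two distinct winning coalitions \emph{adjacent} if, for some strictly positive prices on the states, they are the only cheapest winning coalitions. Define adjacent blocking coalitions in the same way.

\begin{lemma}[Exchange obstruction]\label{lem:obstruction}
\leavevmode
\begin{enumerate}[(i)]
\item Let \(S,T\) be adjacent winning coalitions or adjacent blocking coalitions. If \(r|S\setminus T|>1\), there are biases for which the equal-budget contest has no pure equilibrium.
\item Distinct coalitions \(S,T\) of weight \(K\) are adjacent if no other coalition \(U\) of weight \(K\) satisfies \(S\cap T\subseteq U\subseteq S\cup T\).
\end{enumerate}
\end{lemma}

Suitable biases make \(S\) and \(T\) the only plausible routes to victory. The chance of carrying all of \(S\setminus T\) then behaves like the power \(r|S\setminus T|\) of the money spent there. Appendix~\ref{app:S4} proves the lemma.

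\paragraph{Proof of Theorem~\ref{thm:main}(ii).}
Take one state of weight \(W\), another \(W+1\) states of weight one, and \(K=W+1\). Let \(S\) consist of the latter states. Let \(T\) consist of the first state and one member of \(S\). These coalitions are adjacent by Lemma~\ref{lem:obstruction}(ii), and \(|S\setminus T|=W\). Lemma~\ref{lem:obstruction}(i) completes the proof.\qed

\medskip
This construction uses strong biases. With more unequal weights, no bias is needed.

\begin{example}[Failure of the Banzhaf allocation]\label{ex:lake}
Let \(w=(6,1,1,1,1,1,1,1)\), \(K=7\), \(r=1\), \(a_j=1\), and \(R_A=R_B=70\). The large state is pivotal with probability \(126/128\), and each small state with probability \(2/128\). Thus \(x^*=y^*=(63,1,\ldots,1)\), and each candidate wins with probability \(1/2\). The deviation \((49,3,\ldots,3)\) wins with probability
\[
\frac7{16}\Bigl[1-\Bigl(\frac14\Bigr)^7\Bigr]+\frac9{16}\Bigl(\frac34\Bigr)^7
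=\frac{33591}{65536}>\frac12.
\]
By Proposition~\ref{prop:reduction}(i), there is no pure equilibrium.

A similar example exists for every \(r>0\). Take one state of weight \(n-1\), another \(n\) states of weight one, quota \(n\), and budgets \(2^{n-1}-1+n\). Then \(x^*=y^*=(2^{n-1}-1,1,\ldots,1)\). For large \(n\), a candidate can afford \(n^{2/r}\) in every small state. She then carries all of them, and hence wins, with probability \((1+n^{-2})^{-n}\to1\).
\end{example}

\begin{example}[United States weights]\label{ex:us}
Use the 2024 apportionment with \(K=270\), treating all 51 jurisdictions as winner-take-all. California has the largest weight, 54, so Theorem~\ref{thm:main} applies for \(r\leq1/54\). The seven jurisdictions with three votes, the seven with four, and one with five also total 54. Either California or this group completes a coalition with weights
\[
40+30+28+19+19+17+16+16+15+10+6=216.
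\]
By Lemma~\ref{lem:obstruction}, for every \(r>1/15\) some biases rule out pure equilibrium.
\end{example}

\section{Pure Equilibrium above the Threshold}\label{S5}

Above \(1/W\), a guarantee of existence must restrict the voting rule or the electoral environment. We consider each restriction in turn.

\subsection{Counting Rules}

Call a voting rule \emph{robust at \(r\)} if it admits a pure equilibrium for all biases and budgets. Call it a \emph{counting rule} if, for some \(k\), its winning coalitions are exactly those with at least \(k\) states.

\begin{theorem}[Characterization of robust rules]\label{thm:counting}
For \(1/2<r\leq1\), a weighted voting rule is robust at \(r\) if and only if it is a counting rule. For \(r>1\), no rule is robust.
\end{theorem}

Sufficiency is Theorem~\ref{thm:main} with \(W=1\). For necessity, Lemma~\ref{lem:obstruction} forces all minimal winning coalitions to have one size, and likewise all minimal blocking coalitions. Appendix~\ref{app:counting} shows that only counting rules have both properties.

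\subsection{Large Competitive Colleges}

\begin{theorem}[Exact equilibrium in large colleges]\label{thm:large}
Fix \(W\geq1\), \(\eta\in(0,1/2)\), and \(M>0\). There is \(J_0\) with the following property. Suppose a contest has \(J\geq J_0\) states, weights at most \(W\), exponent \(r\leq1\), and:
\begin{enumerate}[(a)]
\item \(\eta\leq p_j^*\leq1-\eta\) for every \(j\);
\item the weights that each occur in at least \(\eta J\) states have greatest common divisor one;
\item \(|w\cdot p^*-K|\leq M\sqrt J\).
\end{enumerate}
Then \eqref{eq:candidate} is its unique equilibrium, pure or mixed.
\end{theorem}

In Lake's game under simple majority, \(p_j^*=1/2\) and \(|w\cdot p^*-K|=1/2\). Conditions~(a) and~(c) then hold automatically for large \(J\). The Banzhaf allocation is therefore the unique equilibrium in every sufficiently large college with bounded weights satisfying~(b).

The proof separates large reallocations from small ones. A large reallocation loses too many expected votes to be offset by its effect on variance. For a small reallocation, a Fourier estimate shows that complementarities across states are of lower order than diminishing returns within states. Appendix~\ref{app:large} gives the argument.

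\subsection{Relation to KLZ and Lake}\label{S5:relation}

For \(W=1\), odd \(J\), and simple majority, Theorem~\ref{thm:main}(i) recovers the Tullock case of the existence theorem of KLZ. In that setting KLZ prove the stronger property of log-concavity and allow more general technologies. Theorem~\ref{thm:main} covers every weighted rule. Theorem~\ref{thm:counting} shows that their range \(r\leq1\) cannot be retained for any weighted rule other than a counting rule.

Lake's allocation is usually cited as the equilibrium of the unbiased, equal-budget Electoral College game; see, for example, the review in \citet{morales}. Proposition~\ref{prop:reduction} confirms that it is the only possible pure equilibrium. Example~\ref{ex:lake} shows that a further hypothesis is needed, and Theorem~\ref{thm:large} supplies one at \(r=1\).

\section{Discussion and Conclusion}\label{S6}

\subsection{Extensions}

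\paragraph{State-specific exponents and ties.}
Suppose state \(j\) has exponent \(r_j\leq1/W\). With \(u_j=r_jv_j\), equation~\eqref{eq:derivatives} becomes \(g'=m\cdot u\) and \(g''=u^\top Hu-\sum_jm_ju_j^2/r_j\). The proof of Theorem~\ref{thm:main}(i) then applies with \(\theta_j^*=\log a_j+r_j\log(R_A/R_B)\) and spending proportional to \(r_jm_j^*\). A coin toss after a tied vote is an additional state of weight one whose probability is fixed at \(1/2\). Applying Proposition~\ref{prop:curvature} to directions that vanish on that state gives the same conclusion.

\paragraph{Policy competition.}
Let the candidates choose platforms \(x,y\) from a nonempty compact convex subset of Euclidean space. Suppose \(A\)'s odds in state \(j\) are \(a_j[u_j(x)/u_j(y)]^r\), where \(u_j\) is positive, continuous, and concave. This is a biased version of the model of \citet{coughlin}, with weighted votes and candidates who maximize the probability of winning. For \(r\leq1/W\), Corollary~\ref{cor:peak} makes a candidate's payoff an increasing quasi-concave function of the utilities she offers. It is therefore quasi-concave in her platform. By \citet{sion}, a constant-sum game on compact convex sets has a pure equilibrium if payoffs are continuous and quasi-concave in own strategies. A pure equilibrium thus exists here as well.

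\subsection{Concluding Remarks}

The largest exponent that guarantees pure equilibrium for all rules with weights at most \(W\) is exactly \(1/W\). The number of states plays no role, because changing the pivotal state changes the expected map by a bounded exchange.

The threshold is sharp for the class of rules, and an individual rule may tolerate a larger exponent. For the United States weights, Example~\ref{ex:us} leaves the range between \(1/54\) and \(1/15\) undecided. We have not computed the constant \(J_0\) in Theorem~\ref{thm:large}, so that theorem does not certify any particular college. The structure of mixed equilibrium when \eqref{eq:candidate} fails also remains open.

\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{S2}}\label{app:S2}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
\emph{Part (i).} Let \((x,y)\) be a pure equilibrium. An even split gives either candidate a positive chance of carrying every state, so both equilibrium payoffs are positive. The outcome is therefore random, and some state \(l\) has \(0<p_l<1\) and \(\beta_l>0\). Additional spending in \(l\) strictly benefits either candidate.

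If \(x_j>0=y_j\), then \(j\neq l\), and \(A\) gains by moving half of \(x_j\) to \(l\). The case \(y_j>0=x_j\) is symmetric. Hence every \(p_j\) lies in \((0,1)\), and every \(\beta_j\) is positive. If \(x_j=y_j=0\), moving a vanishing fraction of \(A\)'s budget to \(j\) yields a gain tending to \(\beta_j/2>0\). Thus \(x\) and \(y\) are positive.

The first-order conditions give \(rm_j=\lambda_Ax_j=\lambda_By_j\) for positive multipliers \(\lambda_A,\lambda_B\). Summing over \(j\) shows that \(x_j/y_j=R_A/R_B\). Hence \(\theta=\theta^*\), and \((x,y)\) is given by \eqref{eq:candidate}.

\emph{Part (ii).} If \(m^*\cdot v=0\), the direction \(h_j=x_j^*v_j\) preserves the budget. Optimality requires \(g''(0)\leq0\) in \eqref{eq:derivatives}.

\emph{Part (iii).} Let \(U\) denote \(A\)'s expected payoff, and let \((F_A,F_B)\) be any equilibrium. The best-response inequalities give
\[
U(F_A,y^*)\geq U(F_A,F_B)\geq U(x^*,F_B)\geq U(x^*,y^*)\geq U(F_A,y^*).
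\]
All are equalities. So \(F_A\) is a best response to \(y^*\) and \(F_B\) is a best response to \(x^*\). They must be the point masses at \(x^*\) and \(y^*\).
\end{proof}

\section{Proofs for Section~\ref{S3}}\label{app:S3}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
We use induction on \(|D|\), simultaneously for all \(h\). If \(\mathcal S=\mathcal S(D,c,h)\) has one element, that element is \(c\)-rigid. This covers \(D=\varnothing\).

Otherwise, draw an ordered pair \((\varepsilon,\varepsilon')\) of distinct elements of \(\mathcal S\) uniformly at random. Put
\[
z=\frac{\varepsilon+\varepsilon'}2,\qquad \zeta=\frac{\varepsilon-\varepsilon'}2.
\]
Both \(\varepsilon\) and \(\varepsilon'\) are uniform on \(\mathcal S\), so \(\E[z]\) is the average of \(\mathcal S\). The vectors \(z\) and \(\zeta\) are exchanges whose supports partition \(D\), and \(\zeta\neq0\).

Condition on \(\zeta\), and let \(D'\) be the complement of its support in \(D\). The pairs producing \(\zeta\) correspond one-to-one to the exchanges \(z\) with support \(D'\) for which both \(z+\zeta\) and \(z-\zeta\) lie in \(\mathcal S\). This requirement is
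\[
|w\cdot z-c|+|w\cdot\zeta|\leq h.
\]
Thus \(z\) is conditionally uniform on \(\mathcal S(D',c,h-|w\cdot\zeta|)\). Since \(|D'|<|D|\), the induction hypothesis applies to \(\E[z\mid\zeta]\). Averaging over \(\zeta\) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
If \(z\) is \(c\)-rigid, then \(-z\) is \((-c)\)-rigid. It therefore suffices to bound the number \(n\) of positive entries by \(L=\max\{W-1,c\}\).

Put \(\delta=w\cdot z-c\). A \emph{block} is a nonempty subset \(I\) of the support, and its \emph{sum} is \(\sigma=\sum_{j\in I}w_jz_j\). Reversing the signs on \(I\) replaces \(\delta\) by \(\delta-2\sigma\). Rigidity therefore implies that
\begin{equation}\label{eq:forbidden}
\text{no block has a sum between \(0\) and \(\delta\), endpoints included.}
\end{equation}

List the weights of the positive entries as \(\alpha_1,\ldots,\alpha_n\), and those of the negative entries as \(\alpha'_1,\ldots,\alpha'_{n'}\). For \(s=0,\ldots,n\), let \(t(s)\) be the largest \(t\in\{0,\ldots,n'\}\) with \(\alpha'_1+\cdots+\alpha'_t\leq\alpha_1+\cdots+\alpha_s\). Define the remainder
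\[
e_s=(\alpha_1+\cdots+\alpha_s)-(\alpha'_1+\cdots+\alpha'_{t(s)})\geq0.
\]
Then \(e_0=0\). Since \(t(s)\) is nondecreasing, \(e_{s'}-e_s\) is the sum of a block whenever \(s<s'\). By \eqref{eq:forbidden}, the remainders are distinct. Moreover,
\begin{equation}\label{eq:remainder}
e_s\leq W-1\ \text{ if }t(s)<n',\qquad
e_s=c+\delta-\sum_{l>s}\alpha_l\ \text{ if }t(s)=n'.
\end{equation}

If \(\delta\leq0\), all \(n+1\) remainders lie in \(\{0,\ldots,L\}\), so \(n\leq L\).

Suppose \(\delta\geq1\) and \(n\geq1\). Applying \eqref{eq:forbidden} to single entries gives \(\alpha_s\geq\delta+1\geq2\) for all \(s\). In particular, \(W\geq2\) and \(L\geq1\). For \(1\leq s<n\), equation~\eqref{eq:remainder} now gives \(e_s\leq\max\{W-1,c-1\}\leq L\). Each such \(e_s\) is itself the sum of a block, so \eqref{eq:forbidden} gives \(e_s\geq2\). There are thus \(n-1\) distinct integers in \([2,L]\), and again \(n\leq L\).
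\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profiles}]
Draw a map \(X\) conditional on state \(i\) being pivotal and carried by \(A\). Independently, draw a map \(Y\) conditional on state \(k\) being pivotal and carried by \(A\). Put \(Z=X-Y\). Then \(\E[Z]=\rho^i-\rho^k\), \(Z_i\in\{0,1\}\), and \(Z_k\in\{-1,0\}\). With \(u=w\cdot X-K\) and \(u'=w\cdot Y-K\), the pivotality conditions are
\begin{equation}\label{eq:windows}
0\leq u\leq w_i-1,\qquad 0\leq u'\leq w_k-1.
\end{equation}

\emph{Step 1: Conditioning on the sum.} Condition on the vector \(X+Y\). Because \(X_i=Y_k=1\), this fixes \(Z_i\) and \(Z_k\). It also fixes the integer \(n=u+u'\) and the set
\[
D=\{j\notin\{i,k\}:X_j+Y_j=1\}.
\]
Let \(\varepsilon\) agree with \(Z\) on \(D\) and vanish elsewhere. The product weight \(\prod_jp_j^{X_j+Y_j}(1-p_j)^{2-X_j-Y_j}\) depends only on \(X+Y\). Hence \(\varepsilon\) is conditionally uniform over the exchanges with support \(D\) that satisfy \eqref{eq:windows}.

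\emph{Step 2: Finding the center.} Since \(u'=n-u\), condition~\eqref{eq:windows} says that \(u_-\leq u\leq u_+\), where
\[
u_-=(n-w_k+1)^+,\qquad u_+=n-(n-w_i+1)^+,
\]
and \(s^+=\max\{s,0\}\). Equivalently, \(|u-u'-\gamma|\leq u_+-u_-\), where
\[
\gamma=(n-w_k+1)^+-(n-w_i+1)^+.
\]
The integer \(\gamma\) lies between \(0\) and \(w_i-w_k\). Now \(u-u'=w\cdot\varepsilon+w_iZ_i+w_kZ_k\). Thus \(\varepsilon\) is conditionally uniform on \(\mathcal S(D,c,u_+-u_-)\), with
\[
c=\gamma-w_iZ_i-w_kZ_k.
\]
The integer \(c\) lies between
\[
c_1=-w_iZ_i-w_kZ_k\qquad\text{and}\qquad c_2=w_i(1-Z_i)-w_k(1+Z_k).
\]
Using \(1\leq w_i,w_k\leq W\), we have \(c_1\leq W-Z_i\) and \(c_2\leq W(1-Z_i)\leq W-Z_i\). Likewise \(-c_1\leq W+Z_k\) and \(-c_2\leq W(1+Z_k)\leq W+Z_k\). Therefore
\begin{equation}\label{eq:center}
\max\{W-1,c\}\leq W-Z_i,\qquad \max\{W-1,-c\}\leq W+Z_k.
\end{equation}

\emph{Step 3: Counting entries.} By Lemmas~\ref{lem:fold} and~\ref{lem:short} and \eqref{eq:center}, \(\E[\varepsilon\mid X+Y]\) is a convex combination of exchanges supported in \(D\), each with at most \(W-Z_i\) positive entries and at most \(W+Z_k\) negative entries. Restoring coordinates \(i\) and \(k\) adds \(Z_i\) positive entries and \(-Z_k\) negative entries. So \(\E[Z\mid X+Y]\) has the stated form, and so does its average \(\E[Z]\).
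\end{proof}

\section{Proofs for Section~\ref{S4}}\label{app:S4}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
\emph{Part (i).} By exchanging the candidates if necessary, assume that \(S\) and \(T\) are winning. Let \(\pi\) be a positive price vector for which they are the only cheapest winning coalitions. Put \(P=S\setminus T\) and \(P'=T\setminus S\), with sizes \(n\) and \(n'\). Both sets are nonempty because \(S\neq T\), \(\pi(S)=\pi(T)\), and prices are positive.

For \(\omega>0\) and \(t>0\), let \(\theta^t=-t\pi+n^{-1}(\log\omega)\mathbf 1_P\). Since
\[
\Phi(\theta)=\frac{\sum_{U\text{ winning}}e^{\theta(U)}}{\prod_j(1+e^{\theta_j})},
\]
we have, as \(t\to\infty\),
\[
e^{t\pi(S)}\Phi(\theta^t+u)\longrightarrow\omega e^{u(S)}+e^{u(T)}.
\]
The first two derivatives at \(u=0\) also converge: the scaled numerator and the denominator are finite sums of exponentials in \(u\) with convergent coefficients, and the denominator tends to one.

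At \(\theta^t\), let \(v=\mathbf 1_P-\kappa_t\mathbf 1_{P'}\), where \(\kappa_t=m(P)/m(P')\). Then \(m\cdot v=0\) and \(\kappa_t\to\omega n/n'\). Consequently,
\[
\frac{v^\top Hv}{\sum_jm_jv_j^2}\longrightarrow
\frac{\omega n^2+\omega^2n^2}{\omega n+\omega^2n^2/n'}
=\frac{n(1+\omega)}{1+\omega n/n'}.
\]
Because \(n>1/r\), we can choose \(\omega\) small and then \(t\) large so that the ratio exceeds \(1/r\). With equal budgets and \(a_j=e^{\theta_j^t}\), we have \(\theta^*=\theta^t\). Proposition~\ref{prop:reduction}(i)--(ii) then rules out pure equilibrium.

\emph{Part (ii).} Set \(\pi_j=w_j/2\) on \(S\cap T\), \(\pi_j=2w_j\) outside \(S\cup T\), and \(\pi_j=w_j\) elsewhere. Every winning \(U\) satisfies
\[
\pi(U)=w(U)-\tfrac12w(U\cap S\cap T)+w\bigl(U\setminus(S\cup T)\bigr)\geq K-\tfrac12w(S\cap T).
\]
Equality holds exactly when \(w(U)=K\) and \(S\cap T\subseteq U\subseteq S\cup T\).
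\end{proof}

\section{Proofs for Section~\ref{S5}}

\subsection{Counting Rules}\label{app:counting}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
A counting rule can be represented with unit weights, so Theorem~\ref{thm:main} makes it robust for \(r\leq1\).

\emph{Step 1: Adjacency connects the minimal coalitions.} Consider the polyhedron
\[
Q=\operatorname{conv}\{\mathbf 1_U:U\text{ winning}\}+\mathbb R_{\geq0}^J.
\]
Its vertices are the indicators of the minimal winning coalitions. As in any polyhedron containing no line, any two vertices are joined by a path of bounded edges. A bounded edge is the set of minimizers of a linear function on \(Q\), and boundedness forces every coefficient of that function to be positive. The only zero--one points on the edge are its endpoints, so they are adjacent coalitions. The same reasoning applies to blocking coalitions.

\emph{Step 2: Equal sizes.} Suppose the rule is robust at \(r>1/2\). If two minimal winning coalitions had different sizes, Step~1 would give adjacent ones with \(|S|>|T|\). Since \(T\not\subseteq S\), we would have \(|S\setminus T|\geq2\), contrary to Lemma~\ref{lem:obstruction}. Hence all minimal winning coalitions have a common size \(k\). Similarly, all minimal blocking coalitions have a common size \(k'\).

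\emph{Step 3: Identifying the rule.} Order the states so that \(w_1\geq\cdots\geq w_J\). State \(J\) belongs to a winning coalition of size \(k\). Comparing weights shows that \(\{1,\ldots,k-1,j\}\) is winning for every \(j\geq k\). The coalition \(\{1,\ldots,k-1\}\) is too small to be winning. Thus \(\{k,\ldots,J\}\) is a minimal blocking coalition, and \(k'=J-k+1\). The complement of any \(k\) states is then too small to block. So every coalition of \(k\) states is winning, and the rule is a counting rule.

Finally, let \(r>1\). If there are two minimal winning coalitions, Step~1 gives an adjacent pair, and Lemma~\ref{lem:obstruction} applies. Otherwise the only minimal winning coalition is \(\J\). Every singleton is then a minimal blocking coalition, and the same argument applies to blocking coalitions.
\end{proof}

\subsection{Large Competitive Colleges}\label{app:large}

Write \(\mathcal N\) and \(\phi\) for the standard normal distribution function and density. We use the Berry--Esseen theorem \citep[Chapter~V]{petrov} in the following form. Let \(S\) be a sum of independent variables, each within \(W\) of its mean, and let \(S\) have mean \(\mu\) and variance \(\sigma^2>0\). Then
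\[
\bigl|\Pr(S\geq K)-\mathcal N\bigl((\mu-K)/\sigma\bigr)\bigr|\leq c_0W/\sigma
\]
for an absolute constant \(c_0\).

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Exchanging the candidates preserves (a) and (b), and preserves (c) with \(M+1\) in place of \(M\). By Proposition~\ref{prop:reduction}(iii), it suffices to show that \(x^*\) is the unique best response to \(y^*\).

Write \(p=p^*\). For \(u\in[0,1]^J\), let \(F(u)\) be \(A\)'s winning probability when the state probabilities are \(u\). Then \(\nabla F(p)=\beta\). Let \(\mu\) and \(\sigma^2\) be the mean and variance of her vote total at \(p\), and put
\[
z=(\mu-K)/\sigma,\qquad b=\phi(z)/\sigma.
\]
By (a) and (c), \(\sigma\) is of order \(\sqrt J\), \(z\) is bounded, and \(b\) is of order \(J^{-1/2}\). Unless stated otherwise, constants depend only on \((W,\eta,M)\). The symbol \(c\) denotes a positive constant that may vary, and \(\|\cdot\|\) is the Euclidean norm.

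\emph{Step 1: Pivotal probabilities.} Let \(\chi_j(t)=1-u_j+u_je^{\ii w_jt}\). Then
\[
|\chi_j(t)|\leq\exp\{-2u_j(1-u_j)\sin^2(w_jt/2)\}.
\]
Let \(G\) be the set of weights in (b). Its greatest common divisor is one, and there are finitely many possibilities for \(G\). Hence \(\sum_{s\in G}\sin^2(st/2)\geq ct^2\) on \([-\pi,\pi]\). Suppose at most \(\eta J/4\) coordinates of \(u\) lie outside \([\eta/2,1-\eta/2]\). Then, for large \(J\) and every \(I\subseteq\J\) with \(|I|\leq2\),
\begin{equation}\label{eq:decay}
\prod_{j\notin I}|\chi_j(t)|\leq e^{-cJt^2},\qquad |t|\leq\pi.
\end{equation}

Take \(u=p\) and omit state \(j\). For \(|t|\leq J^{-1/3}\), a third-order expansion of the logarithm shows that \(\prod_{l\neq j}\chi_l(t)\) differs by \(O(J|t|^3e^{-cJt^2})\) from the normal characteristic function with the same mean and variance. For larger \(|t|\), use \eqref{eq:decay}. Fourier inversion therefore approximates each point probability of \(\sum_{l\neq j}w_lX_l\) by the corresponding normal density, with error \(O(1/J)\). At each of the \(w_j\) points that define \(C_j\), this density is \(b+O(1/J)\). Thus, uniformly in \(j\),
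\begin{equation}\label{eq:beta}
\beta_j=b\bigl(w_j+O(J^{-1/2})\bigr).
\end{equation}

\emph{Step 2: The budget constraint.} Take a feasible \(x\neq x^*\), and let \(p+d\) be the state probabilities against \(y^*\). Then \(d\neq0\) and \(p_j+d_j<1\). Put \(\xi_j=x_j/x_j^*\). The budget gives \(\sum_jm_j^*(\xi_j-1)=0\). Since \(r\leq1\), we have \(\xi_j^r-1\leq r(\xi_j-1)\). The odds in state \(j\) are multiplied by \(\xi_j^r\), so
\[
0\geq\sum_jm_j^*(\xi_j^r-1)
=\sum_j\beta_j\Bigl(d_j+\frac{d_j^2}{1-p_j-d_j}\Bigr)
>\sum_j\beta_j\Bigl(d_j+\frac{d_j^2}2\Bigr).
\]
Move \(p+d\) along the segment toward \((1,\ldots,1)\), where the last sum is positive, until that sum vanishes. This strictly raises \(F\). It is therefore enough to prove \(F(p+d)\leq F(p)\) whenever \(p+d\in[0,1]^J\) and
\begin{equation}\label{eq:surface}
\beta\cdot d=-\frac12\sum_j\beta_jd_j^2.
\end{equation}
For such \(d\) and large \(J\), equation~\eqref{eq:beta} and the bound \(\sum_j|d_j|\leq\sqrt J\|d\|\) give
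\begin{equation}\label{eq:drift}
-Wb\|d\|^2\leq\beta\cdot d\leq-\frac b4\|d\|^2,\qquad
w\cdot d=\frac{\beta\cdot d}{b}+O(\|d\|).
\end{equation}

\emph{Step 3: Large reallocations.} Let \(\|d\|\geq L\), where \(L\) is a constant to be chosen. Write \(\mu'\) and \(\sigma'\) for the mean and standard deviation of the vote total at \(p+d\). Since \(|\sigma'^2-\sigma^2|\leq W^2\sqrt J\|d\|\), we have \(|\sigma'-\sigma|=O(\|d\|)\). For sufficiently large \(L\), \eqref{eq:drift} yields
\begin{equation}\label{eq:margin}
\mu'-K=z\sigma+w\cdot d\leq z\sigma'-\|d\|^2/8.
\end{equation}

Suppose first that \(\sigma'\geq\sigma/2\). Since \(\sigma'\leq W\sqrt J/2\), the Berry--Esseen theorem gives
\[
F(p+d)-F(p)\leq\mathcal N\Bigl(z-\frac{L^2}{4W\sqrt J}\Bigr)-\mathcal N(z)+\frac{3c_0W}{\sigma}.
\]
For \(J\geq L^4\), the difference of the first two terms is at most \(-cL^2/\sqrt J\), with \(c\) independent of \(L\). Fix \(L\) large enough that the right side is negative.

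If instead \(\sigma'<\sigma/2\), then \(\|d\|\geq c\sqrt J\). By \eqref{eq:margin}, \(K-\mu'\geq cJ\) for large \(J\). Chebyshev's inequality gives \(F(p+d)=O(1/J)\), whereas \(F(p)=\mathcal N(z)+O(J^{-1/2})\) is bounded away from zero.

\emph{Step 4: Small reallocations.} Now let \(\|d\|\leq L\), and allow constants to depend on \(L\). By \eqref{eq:drift}, \(|w\cdot d|=O(\|d\|)\). Put \(f(\tau)=F(p+\tau d)\) for \(\tau\in[0,1]\). At most \(4L^2/\eta^2\) coordinates of \(u=p+\tau d\) lie outside \([\eta/2,1-\eta/2]\), so \eqref{eq:decay} applies for large \(J\).

Let \(E_j(t)=\sum_{s=0}^{w_j-1}e^{\ii st}\). Fourier inversion of the pivotal probability gives
\[
\frac{\partial F}{\partial u_j}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii(K-1)t}E_j(t)\prod_{k\neq j}\chi_k(t)\,dt.
\]
Since \(\partial\chi_l/\partial u_l=(e^{\ii t}-1)E_l(t)\), it follows that
\[
f''(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii(K-1)t}(e^{\ii t}-1)\,\Xi(t)\,dt,\qquad
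\Xi=\sum_{j\neq l}d_jd_lE_jE_l\prod_{k\neq j,l}\chi_k.
\]
For \(|t|\geq1/(2W)\), \eqref{eq:decay} gives \(|\Xi(t)|\leq W^2J\|d\|^2e^{-cJ}\). For \(|t|\leq1/(2W)\), we have \(|\chi_j|\geq1/2\), and the ratio \(\psi_j=E_j/\chi_j\) equals \(w_j+O(|t|)\). In that range,
\[
\Xi=\Bigl[\Bigl(\sum_jd_j\psi_j\Bigr)^2-\sum_jd_j^2\psi_j^2\Bigr]\prod_k\chi_k,\qquad
\sum_jd_j\psi_j=w\cdot d+O\bigl(|t|\sqrt J\|d\|\bigr).
\]
Hence \(|\Xi(t)|=O\bigl(\|d\|^2(1+Jt^2)e^{-cJt^2}\bigr)\) there. Using \(|e^{\ii t}-1|\leq|t|\) and integrating gives \(f''(\tau)=O(\|d\|^2/J)\), uniformly in \(\tau\). Taylor's theorem and \eqref{eq:drift} now yield
\[
F(p+d)-F(p)\leq-\frac b4\|d\|^2+O\bigl(\|d\|^2/J\bigr)\leq0
\]
for large \(J\), because \(b\) is of order \(J^{-1/2}\). Steps~3 and~4 cover every \(d\) satisfying \eqref{eq:surface}.
\end{proof}

\end{document}
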